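# Universality of the Lovász Number for Random Cayley Graphs and Other Structured Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lovász numbers of the Erdős–Rényi graph $G(n,1/2)$ and of a random circulant graph were both recently shown to be $(1+o(1))\sqrt n$, although the two graphs have different spectra and use very different amounts of randomness. We prove that this agreement is part of a general law. Partition the edges of the complete graph into classes of bounded degree, and keep each class with probability $1/2$. (1) We define a universality class of partitions by a deterministic condition, and show that the Lovász number is $(1+o(1))\sqrt n$ throughout this class. The class contains the random Cayley graphs of all simple, symmetric and dihedral groups, random Toeplitz and Hankel graphs, and every partition into matchings of sublinear size. For abelian groups the condition is also necessary, so the law fails for $\mathbb Z_4\times\mathbb Z_2^d$. (2) For an arbitrary partition, the Lovász number has order $\sqrt n$, and any obstruction to the constant $1$ is confined to a deterministic graph of bounded degree. The proof carries the algorithmic approach to universality of Dudeja, Sen and Lu from regularized regression to semidefinite programming.

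## 1 Introduction

A basic question in average-case complexity is how well a convex relaxation performs on a random input. The standard test case is the Lovász number [17] of a graph $G$ on $n$ vertices,
$$\vartheta(G)=\min\{\lambda_{\max}(M):\ M \text{ symmetric},\ M_{ij}=1 \text{ whenever } i=j \text{ or } ij\notin E(G)\}. \tag{1}$$
It can be computed efficiently, and it bounds the independence number and the Shannon capacity of $G$ from above.

Juhász [14] showed in 1982 that $\vartheta(G(n,1/2))$ has order $\sqrt n$. For four decades the leading constant was only known to lie between $1$ and $2$. Bandeira et al. [1] later studied random circulant graphs, which use about $n/2$ random bits, and observed numerically that their constant appears to be $1$. The value $1$ was recorded for the two models as Conjectures 17 and 18 of [2]. Both conjectures were proved in 2026, by Potechin and Xu [22] and by Chen, Hu, Hu, Wang and Yang [6].

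These theorems leave open how far the law $\vartheta\sim\sqrt n$ extends. Each of the two models has a special feature. In $G(n,1/2)$ the edges are independent, and for a circulant graph the Fourier transform turns (1) into a linear program. A random Cayley graph of a non-abelian group has neither feature, and a random Toeplitz graph is not even vertex-transitive. For a general finite group we know of no earlier bound better than the spectral estimate $O(\sqrt{n\log n})$, so even the order of magnitude was undetermined.

In this paper we establish a universality principle for the Lovász number. We follow the strategy that Dudeja, Sen and Lu [10] developed for least squares with nearly deterministic designs. They approach the optimizer of a convex program by an explicit iteration, and show that random signs and a deterministic condition on matrix powers make the iteration universal.

### 1.1 Model and Assumptions

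Let $c$ assign a colour $c(ij)$ to every edge of the complete graph on $[n]$. The random graph $G(c,p)$ keeps each colour independently with probability $p$, and consists of all edges whose colour is kept. We consider sequences of colourings with $n\to\infty$.

**Assumption 1 (Bounded Degree).** There is a constant $\Delta$ such that every vertex meets at most $\Delta$ edges of any one colour.

For a finite group $\Gamma$, the colouring $c(xy)=\{x^{-1}y,\,y^{-1}x\}$ has $\Delta=2$ and produces the random Cayley graph of $\Gamma$. A symmetric Latin square is a colouring with $\Delta=1$.

When $p=1/2$, put $s_a=-1$ if the colour $a$ is kept and $s_a=1$ otherwise. We use three symmetric matrices with zero diagonal, whose other entries are
$$S_{ij}=s_{c(ij)},\qquad W_{ij}=S_{ij}/\sqrt n,\qquad F_{ij}=1/\sqrt n .$$

### 1.2 Demonstrations of Universality

Consider the Erdős–Rényi graph, the random circulant graph, and the random Toeplitz graph given by $c(ij)=|i-j|$. The spectrum of $W$ follows the semicircle law in the first case, the Gaussian law in the second, and a third law in the last [3]. We will see that all three have $\vartheta\sim\sqrt n$.

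The following heuristic explains why the spectrum does not matter. Write $\circ$ for the entrywise product and $|Y|=(Y^2)^{1/2}$. Suppose that
$$Y=S\circ(F+|Y|). \tag{2}$$
Then $A=Y-|Y|+\operatorname{diag}|Y|$ has zero diagonal and agrees with $F$ on non-edges, so $I+\sqrt nA$ is feasible in (1). Also $A\preceq\operatorname{diag}|Y|$. The $i$th rows of $Y$ and $|Y|$ have the same norm, so comparing row norms in (2) gives
$$|Y|_{ii}^2=1-\frac1n+2\sum_jF_{ij}|Y|_{ij}.$$
If the last sum is negligible, then $\vartheta\le(1+o(1))\sqrt n$.

We never solve (2) exactly. Our two contributions come from analyzing a damped iteration for it.

**1. A universality class.** We give a deterministic condition under which the heuristic leads to the correct constant. For abelian groups this condition is exact.

**2. Bounds for every colouring.** Without the condition, we determine the order of $\vartheta$ at every fixed density and locate the obstruction to universality.

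### 1.3 Main Results

**Definition 1 (Universality Class).** A sequence of colourings satisfying Assumption 1 lies in the class $\mathscr U$ if, for every fixed even $k$,
$$\max_{i\ne j}\,(\mathbb EW^k)_{ij}\to0 .$$

**Remark 1.** This plays the role of the condition in [10] that all powers of the Gram matrix be entrywise close to multiples of the identity. Here we need no rate of convergence and no condition on the diagonal.

**Theorem 1.** *For every sequence of colourings in $\mathscr U$,*
$$\mathbb E\left|\frac{\vartheta(G(c,1/2))}{\sqrt n}-1\right|\to0 .$$

For a finite group $\Gamma$ and independent uniform elements $g,h$, define
$$\psi(\Gamma)=\max_{z\ne1}\ \max\{\mathbb P(g^2=z),\ \mathbb P(ghg^{-1}h^{-1}=z)\}.$$

**Corollary 1.** *Let $G$ be the random Cayley graph of density $1/2$ of a group $\Gamma$ of order $n\to\infty$.*

1. *If $\psi(\Gamma)\to0$, then $\vartheta(G)/\sqrt n\to1$ in $L^1$. This covers cyclic, dihedral, symmetric and simple groups, the groups $\mathbb Z_2^d$, and all groups whose commuting probability tends to zero.*
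2. *For abelian groups, $\vartheta(G)/\sqrt n\to1$ in probability if and only if $\psi(\Gamma)\to0$. Equivalently, there must be no subsequence along which $|2\Gamma|$ is a constant greater than $1$.*

Let $H_{k,\delta}$ be the deterministic graph with edges $\{ij: i\neq j,\ (\mathbb EW^k)_{ij}\ge\delta\}$. By (4) below, its degrees are bounded in terms of $k,\delta,\Delta$.

**Theorem 2.** *Consider any sequence of colourings satisfying Assumption 1.*

1. *For all $n$ and $p\in(0,1)$,*
$$C_\Delta^{-1}(1-p)^{3/2}\sqrt n\le\mathbb E\vartheta(G(c,p))\le C_\Delta\,p^{-3/2}\sqrt n .$$
2. *For each $\epsilon>0$ there are an even $k$ and $\delta>0$, depending only on $\epsilon$ and $\Delta$, such that $G=G(c,1/2)$ satisfies*
$$\limsup_{n\to\infty}\frac{\mathbb E\vartheta(G\cup H_{k,\delta})}{\sqrt n}\le1+\epsilon,\qquad \liminf_{n\to\infty}\frac{\mathbb E\vartheta(G\setminus H_{k,\delta})}{\sqrt n}\ge1-\epsilon .$$

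**Organization.** Section 2 gives examples of colourings in $\mathscr U$, and Section 3 discusses related work. Section 4 derives the theorems from a universality principle for one step of the iteration, which is proved in Section 5. Appendix A converts approximate certificates into exact ones, and Appendix B proves the converse for abelian groups.

**Notations.** We collect the conventions and standard facts used below. The symbol $C_\Delta$ denotes a constant that depends only on $\Delta$.

*Matrices.* Let $\tau=\operatorname{Tr}/n$. We write $r_i(M)$ for the Euclidean norm of row $i$, $\|M\|_F$ for the Frobenius norm, and $M[U]$ for a principal submatrix. For a random symmetric matrix, $\|M\|_\tau=(\mathbb E\tau(M^2))^{1/2}$, and $M\approx M'$ means $\|M-M'\|_\tau\to0$. The symbol $o_i(1)$ denotes random variables $e_i$ with $n^{-1}\sum_i\mathbb E|e_i|\to0$.

*The Lovász number.* Adding edges cannot increase $\vartheta$. For every vertex set $U$ we have [15, 17]
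$$\vartheta(G)\le\vartheta(G[U])+\vartheta(G[U^c]),\qquad \vartheta(G)\,\vartheta(\overline G)\ge n. \tag{3}$$

*Walks.* A walk of length $k$ is a sequence $x=(x_0,\dots,x_k)$ with $x_{t-1}\ne x_t$. Its step $t$ has colour $c_t=c(x_{t-1}x_t)$, and its *pattern* is the partition of the steps by colour. A walk is *even* if every colour occurs an even number of times, and *perfect* if every colour on it occurs exactly twice. It *respects* a pairing of $[k]$ if paired steps have equal colours. Every even walk respects some pairing.

When a walk is revealed step by step, a step of known colour has at most $\Delta$ possible endpoints, and any other step has at most $n$. Hence, for even $k$,
$$(\mathbb EW^k)_{ij}=n^{-k/2}\,\#\{\text{even walks of length $k$ from $i$ to $j$}\},\qquad \sum_j(\mathbb EW^k)_{ij}\le(k-1)!!\,\Delta^{k/2}. \tag{4}$$

*Polynomials in the signs.* A function of the signs has an expansion $z=\sum_\alpha\hat z(\alpha)\prod_{a\in\alpha}s_a$. Replacing each coefficient by its absolute value gives $\bar z$. Keeping only the terms with $\alpha\supseteq\mathcal A$ gives $z^{[\mathcal A]}$. The *influence* of a colour $a$ on $z$ is $\|z^{[a]}\|_2^2$. Hölder's inequality and hypercontractivity [21, Theorem 9.21] give, for polynomials of degree at most $D$,
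$$\|z_1\cdots z_k\|_q\le C_{k,D,q}\prod_t\|z_t\|_2 . \tag{5}$$

## 2 The Universality Class: Examples

By (4), a colouring lies in $\mathscr U$ if, for each pairing of $[2m]$ and uniformly in $i\ne j$, only $o(n^m)$ walks from $i$ to $j$ respect the pairing. We check this for three families.

### 2.1 Cayley Graphs

**Lemma 1.** *If $\psi(\Gamma)\to0$, the Cayley colouring lies in $\mathscr U$.*

*Proof.* A walk that respects a pairing multiplies its starting point by $w(g_1,\dots,g_m)$. Here $w$ is one of $2^m$ words in which each letter occurs exactly twice, with exponents $\pm1$. We must show that $\max_{z\ne1}\mathbb P(w=z)\to0$ for independent uniform letters.

An automorphism of the free group carries such a word to the empty word, to a product of commutators in disjoint pairs of letters, or to a product of squares of distinct letters [19, §I.7]. Automorphisms induce bijections of $\Gamma^m$. So the law of $w$ is a convolution power $\mu^{*l}$ with $0\le l\le m$, where $\mu$ is the law of a commutator or of a square. For $z\ne1$, separating the event that the last factor is $1$ gives $\mu^{*l}(z)\le\mu^{*(l-1)}(z)+\psi(\Gamma)$. Hence $\mu^{*l}(z)\le m\psi(\Gamma)$. ∎

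Corollary 1(1) follows from Theorem 1 and these estimates.

- For abelian $\Gamma$, we have $\psi=0$ if $2\Gamma$ is trivial and $\psi=1/|2\Gamma|$ otherwise.
- In a dihedral group, condition on which of $g,h$ are rotations. The square and the commutator are then each trivial or uniform on the squares of rotations. So $\psi\le4/n$.
- Both laws are invariant under conjugation. Hence $\psi\le1/m$ if every non-identity conjugacy class has at least $m$ elements. This handles symmetric groups and non-abelian simple groups.
- Let $\varrho=\mathbb P(gh=hg)$. For fixed $g$, the solutions of $ghg^{-1}h^{-1}=z$ form at most one coset of the centralizer of $g$. By the Frobenius–Schur formula, $z$ has at most $\sum_\chi\chi(1)\le n\sqrt\varrho$ square roots. So $\psi\le\sqrt\varrho$.

### 2.2 Toeplitz and Hankel Graphs

**Lemma 2.** *The colourings $c(ij)=|i-j|$ and $c(ij)=i+j$ of $[n]$ lie in $\mathscr U$.*

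*Proof.* In the first case, fix the direction of each step. In the second, use $x_t=c_t-x_{t-1}$. In both cases a walk from $i$ that respects the pairing is determined by the colours $a_1,\dots,a_m$ of its pairs. It ends at $i+2\sum_le_la_l$ for fixed $e_l\in\{0,\pm1\}$. If the endpoint is a given $j\ne i$, one colour is determined by the others. This leaves $O(n^{m-1})$ walks. ∎

### 2.3 Partitions into Small Matchings

The next family has no algebraic structure. It includes $G(n,1/2)$.

**Lemma 3.** *If every colour class is a matching, and the largest class has $o(n)$ edges, the colouring lies in $\mathscr U$.*

*Proof.* Two consecutive steps of the same colour retrace one edge. Delete adjacent paired steps repeatedly, at a cost of a factor $n$ for each deleted pair. Since $i\ne j$, some steps remain. Let $t$ be the first remaining step that is the later member of its pair. Its partner comes before the preceding step. So the endpoint of that preceding step must meet a colour that is already known, and it has $o(n)$ choices instead of $n$. ∎

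## 3 Related Work

**Erdős–Rényi Graphs.** After Juhász [14], the order and concentration of $\vartheta(G(n,p))$ were studied by Coja-Oghlan [8]. Feige and Grinberg [11] gave heuristic evidence for an upper bound of $1.55\sqrt n$. Potechin and Xu [22] obtained the sharp constant. Their certificate is a non-negative function of an auxiliary matrix, corrected recursively to meet the constraints, and ours has the same form. They control it through sharp norm bounds for graph matrices with independent edges. We use moments of fixed order only.

**Circulant Graphs.** Bandeira et al. [1] proved $\sqrt n\le\mathbb E\vartheta\le C\sqrt{n\log\log n}$, using the restricted isometry property of subsampled Fourier matrices. Chen et al. [6] obtained the sharp constant. Theorem 1 contains the leading-order asymptotics of both [6] and [22], and its proof uses neither result.

**Random Graphs from Edge Colourings.** Christofides and Markström [7] proposed Latin square graphs as a generalization of random Cayley graphs. Conlon, Fox, Pham and Yepremyan [9] studied clique numbers for colourings of bounded degree, the model we adopt. In this generality, matrix concentration [24] gives $\mathbb E\vartheta\le1+\mathbb E\|S\|_{\mathrm{op}}=O(\sqrt{n\log n})$. Theorem 2(1) removes the logarithm.

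**Universality of Message Passing.** Vector approximate message passing (VAMP) alternates a trace-free linear map with a divergence-free nonlinearity [20, 23]. Dudeja, Sen and Lu [10] proved its universality for randomly signed deterministic matrices by polynomial approximation and the method of moments. They then deduced universality for strongly convex estimators. See [12, 25] for related results.

Our iteration is a VAMP algorithm on the space of matrices. The linear map is $Z\mapsto S\circ Z$, and the nonlinearity is divergence-free because it is even. The theorems of [10] do not apply directly, since our nonlinearity acts on eigenvalues and one sign may control order $n$ coordinates. We prove the moment estimates we need in Section 5.

**Correcting Approximate Certificates.** Appendix A adapts the golfing scheme of Gross [13], which reduces a residual using successive independent samples. The estimate in Lemma 4 is modelled on Buchholz's proof of the operator Khintchine inequality [4].

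## 4 Proof of Theorems 1 and 2

**Roadmap.**

1. Section 4.1 states a universality principle for even polynomials of $S\circ Z$.
2. Section 4.2 uses it to analyze one step of a damped iteration for (2).
3. Section 4.3 shows that finitely many steps produce an approximate certificate.
4. Section 4.4 resamples a small fraction of the colours to make the certificate exact.

### 4.1 A Universality Principle for the Iteration

**Definition 2 (Diffuse Matrices).** A sequence of random symmetric matrices $Z$ with zero diagonal is *diffuse* if the entries $z_{ij}=\sqrt nZ_{ij}$ are polynomials in the signs such that:

1. they have degree at most $D$ and $\|z_{ij}\|_2\le K$, for constants $D,K\ge1$;
2. $z_{ij}$ does not depend on $s_{c(ij)}$;
3. the largest influence $\iota_n=\max_{i,j,a}\|z_{ij}^{[a]}\|_2^2$ tends to zero.

The matrix $F$ is diffuse, and so is any linear combination of diffuse matrices. Let $S'$ be an independent copy of $S$, and let $\mathbb E'$ denote expectation over $S'$ alone.

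**Theorem 3.** *Let $Z$ be diffuse and let $P$ be an even polynomial. Under Assumption 1 there is a diffuse matrix $R$ such that*
$$P(S\circ Z)\approx\mathbb E'P(S'\circ Z)+R .$$
*The degree and norm bounds of $R$ depend only on $\Delta,P,D,K$. Every permutation of the vertices that preserves $c$ and $Z$ also preserves $R$.*

Thus the diagonal of $P(S\circ Z)$ behaves as if $S$ were independent of $Z$, and the remainder $R$ can be fed into the next step. The proof is in Section 5.

### 4.2 One Step of the Iteration

**Lemma 4.** *Let $M$ be symmetric with zero diagonal and all row norms at most $\rho$. For any pairing of $[2m]$ and any vertex $i$,*
$$\sum_x\prod_{t=1}^{2m}|M_{x_{t-1}x_t}|\le\Delta^m\rho^{2m-2}\,r_i(M)^2,$$
*where the sum is over closed walks at $i$ that respect the pairing.*

*Proof.* Apply the Cauchy–Schwarz inequality, placing the earlier step of each pair in one factor and the later step in the other. To sum the squares of the first factor, reveal the walk forwards. Step $1$ contributes $r_i(M)^2$, every other earlier step contributes at most $\rho^2$, and every later step at most $\Delta$. For the second factor, reveal the walk backwards. ∎

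**The nonlinearity.** Fix $L=4\Delta$ and $\kappa>0$ with $3L\kappa^2\le1/2$, and put $\gamma=1-\kappa$. Let $\mathcal N$ be the set of probability measures $\nu$ on $\mathbb R$ with
$$\int x^{2m}\,d\nu\le(2m-1)!!\,(\Delta L^2)^m\quad\text{for all } m\geq 1.$$
These measures satisfy $\int e^{x^2/(4\Delta L^2)}d\nu\le\sqrt2$. For every $v>0$, polynomials approximate $|x|$ in the norm $\sup_x|f(x)|e^{-vx^2}$ [18]. Taking even parts, we may therefore fix an even polynomial $P$, of degree $k$, with
$$\int(P(x)-|x|)^2\,d\nu\le\kappa^4\quad\text{for all }\nu\in\mathcal N. \tag{6}$$

**The update.** Call $Z$ *admissible* if it is diffuse and $n^{-1}\sum_i\mathbb P(r_i(Z)>L)\to0$. For such $Z$, take $R$ from Theorem 3 and set
$$Y=S\circ Z,\qquad B=\mathbb E'P(S'\circ Z),\qquad Z^+=F+\gamma R .$$
Obtain $Z^\circ$ from $Z$ by setting row and column $i$ to zero whenever $r_i(Z)>L$, and put $Y^\circ=S'\circ Z^\circ$. Define random probability measures $\nu_i$ by $\int f\,d\nu_i=\mathbb E'f(Y^\circ)_{ii}$. Only even walks contribute to their moments, so Lemma 4 gives $\nu_i\in\mathcal N$. Finally, put
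$$d_i=\int|x|\,d\nu_i,\qquad \beta_i=\sum_{j\ne i}B_{ij}^2 .$$

**Proposition 1.** *If $Z$ is admissible, then $Z\approx Z^\circ$ and the following hold.*

(a) *$\|B_{ij}\|_2\le C\,(\mathbb EW^k)_{ij}$, where $C$ depends only on $P,D,K$.*

(b) *$\|Y\|_\tau\le L+o(1)$. Both $\|P(Y)-|Y|\|_\tau$ and $\|\operatorname{diag}(B_{ii}-d_i)\|_\tau$ are at most $\kappa^2+o(1)$.*

(c) *$\mathbb E\|Rv\|^2=o(n^2)$ for deterministic vectors $v\in[-1,1]^n$.*

(d) *$Z^+$ is admissible, and*
$$d_i^2+\beta_i\le1+r_i(Z)^2-r_i(Z^+)^2+3L\kappa^2+o_i(1).$$

*Proof.* (a) For even $l$, the entry $(\mathbb E'(S'\circ Z)^l)_{ij}$ equals $n^{-l/2}\sum_x\prod_tz_{x_{t-1}x_t}$, summed over even walks from $i$ to $j$. By (4) and (5), its $L^2$ norm is $O((\mathbb EW^l)_{ij})$. Appending a step and its reversal shows that $(\mathbb EW^{l+2})_{ij}\ge\frac12(\mathbb EW^l)_{ij}$. This proves (a).

(b) Replacing $Z$ by $Z^\circ$ removes the walks that visit a vertex $u$ with $r_u(Z)>L$. By Hölder's inequality, a walk contributes at most $Cn^{-l/2}\sum_t\mathbb P(r_{x_t}(Z)>L)^{1/4}$ to the $L^2$ norm of the change. Each vertex lies on $O(n^{l/2})$ even walks. So the $L^2$ norms of the changes in all entries sum to $o(n)$, and each is $O(1)$. Hence
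$$\mathbb E'(S'\circ Z)^l\approx\mathbb E'(Y^\circ)^l. \tag{7}$$
Taking the trace with $l=2$ gives $Z\approx Z^\circ$, and so $\|Y\|_\tau\le L+o(1)$.

Theorem 3 and (7) give, for each even polynomial $f$,
$$\operatorname{diag}f(Y)\approx\operatorname{diag}\mathbb E'f(S'\circ Z)\approx\operatorname{diag}\Big(\int f\,d\nu_i\Big). \tag{8}$$
Together with (6), this bounds $B_{ii}-d_i$. It also shows that the mean spectral measures of $Y$ have bounded moments of every order, and that all their weak limit points lie in $\mathcal N$. Uniform integrability and (6) now bound $\|P(Y)-|Y|\|_\tau$.

(c) Write $R=P(Y)-B-\Xi$ with $\Xi\approx0$. Then
$$\mathbb E\|P(Y)v\|^2\le n\big(\mathbb E\operatorname{Tr}P(Y)^4\big)^{1/2}=O(n^{3/2}).$$
Moreover $\mathbb E\|Bv\|^2=O(n)$ by (a) and (4), and $\mathbb E\|\Xi v\|^2\le n\,\mathbb E\|\Xi\|_F^2=o(n^2)$.

(d) By (a) and (4), every diffuse matrix $\tilde R$ satisfies
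$$\mathbb E\Big|\sum_jB_{ij}\tilde R_{ij}\Big|=O(n^{-1/2}). \tag{9}$$
Hence $(P(Y)^2)_{ii}=B_{ii}^2+\beta_i+r_i(R)^2+o_i(1)$. Applying (8) to $P$ and $P^2$ gives
$$r_i(R)^2=\operatorname{Var}_{\nu_i}(P)-\beta_i+o_i(1).$$
Part (c) with $v=(1,\dots,1)$ gives $\sum_jF_{ij}R_{ij}=o_i(1)$. Therefore $r_i(Z^+)^2\le1+r_i(R)^2+o_i(1)$.

Put $\rho_i^2=\int x^2d\nu_i=r_i(Z^\circ)^2$, which is at most both $L^2$ and $r_i(Z)^2$. By (6), $\operatorname{Var}_{\nu_i}(P)\le\rho_i^2-d_i^2+3L\kappa^2$. We obtain
$$r_i(Z^+)^2\le1+\rho_i^2-d_i^2-\beta_i+3L\kappa^2+o_i(1), \tag{10}$$
which implies the stated inequality.

It remains to check admissibility. If $\rho_i^2>L^2-2\ge\frac78L^2$, then Hölder's inequality gives
$$d_i^2\ge\frac{\rho_i^6}{\int x^4d\nu_i}\ge\Big(\frac78\Big)^3\frac{L^2}{3\Delta^2}>2 .$$
So $\rho_i^2-d_i^2\le L^2-2$ in every case. By (10), $r_i(Z^+)^2\le L^2-\frac12+o_i(1)$. Markov's inequality completes the proof. ∎

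### 4.3 An Approximate Certificate

Start from $Z_0=0$, with $R_0=0$, and set $Z_{t+1}=Z_t^+$. Every $Z_t$ is admissible. Write $Y_t,B_t,R_t$ for the associated matrices. Let $T$ be the least integer with $\gamma^T\le\kappa$, and let $d_i,\beta_i$ refer to $Z_T$. The matrix
$$Q=S\circ Z_{T+1}-Z_{T+1}$$
is supported on the edges of $G(c,1/2)$.

We introduce a parameter $b\in[0,1)$ such that
$$(b-\beta_i)_+=o_i(1). \tag{11}$$
The choice $b=0$ is always allowed, and it suffices for Theorems 1 and 2. Positive $b$ is used only in Appendix B.

**Proposition 2.** *There is $\delta>0$, depending only on $\kappa$ and $\Delta$, with the following property. Let $B^H$ be the restriction of $B_T$ to the edges of $H=H_{k,\delta}$. Then*
$$F+Q-\gamma B^H\preceq\sqrt{1-b}\;I+\Xi$$
*for a random symmetric matrix $\Xi$ with $\|\Xi\|_\tau\le C_\Delta\sqrt\kappa+o(1)$.*

*Proof.* The map $M\mapsto|M|$ is $1$-Lipschitz in Frobenius norm on symmetric matrices. Indeed, if $M$ and $M'$ have eigenpairs $(\lambda_i,u_i)$ and $(\mu_j,v_j)$, then
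$$\|f(M)-f(M')\|_F^2=\sum_{i,j}(f(\lambda_i)-f(\mu_j))^2\langle u_i,v_j\rangle^2 .$$
By (9), $B_t-B_{t-1}$ is asymptotically orthogonal to $R_t-R_{t-1}$. With Proposition 1(b), this gives
$$\|Z_{t+1}-Z_t\|_\tau\le\gamma\|P(Y_t)-P(Y_{t-1})\|_\tau+o(1)\le\gamma\|Z_t-Z_{t-1}\|_\tau+2\kappa^2+o(1).$$
Since $Z_1=F$, we get $\|Z_{T+1}-Z_T\|_\tau\le3\kappa+o(1)$. By Cauchy–Schwarz,
$$\frac1n\sum_i\mathbb E\big|r_i(Z_T)^2-r_i(Z_{T+1})^2\big|\le6L\kappa+o(1).$$
Proposition 1(d) and (11) now yield
$$\frac1n\sum_i\mathbb E\big(d_i-\sqrt{1-b}\big)_+^2\le\frac1n\sum_i\mathbb E\,(d_i^2-1+b)_+\le9L\kappa+o(1). \tag{12}$$

Using $F+Q=Y_{T+1}-\gamma R_T$ and $R_T\approx P(Y_T)-B_T$, we have
$$\begin{aligned}F+Q-\gamma B^H\approx{}&(Y_T-\gamma|Y_T|)+\gamma\operatorname{diag}(d_i)+(Y_{T+1}-Y_T)+\gamma(|Y_T|-P(Y_T))\\&+\gamma\operatorname{diag}((B_T)_{ii}-d_i)+\gamma(B_T-\operatorname{diag}B_T-B^H).\end{aligned}$$
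The first term is at most $\kappa|Y_T|$ in the semidefinite order, and $\|\kappa|Y_T|\|_\tau\le\kappa L+o(1)$. The second is controlled by (12). The next three have total norm at most $3\kappa+2\kappa^2+o(1)$. By Proposition 1(a) and (4), the last has squared norm at most $C\delta$, where $C$ depends only on $\kappa$ and $\Delta$. The iteration does not involve $\delta$, so we may take $\delta=\kappa/C$. ∎

### 4.4 From Approximate to Exact Certificates

The error $\Xi$ is small on average, but it may have large eigenvalues. A few fresh colours remove them. The next result and Theorem 2(1) are proved in Appendix A.

**Proposition 3.** *Let $G_1$ be a fixed graph on $[n]$. Let $A$ be a fixed symmetric matrix with zero diagonal that agrees with $F$ on the non-edges of $G_1$. Suppose that $A\preceq\lambda I+\Xi$, where $\lambda\ge0$ and $\Xi$ is symmetric. Then, for $\eta\in(0,1)$,*
$$\mathbb E\vartheta(G_1\cup G(c,\eta))\le1+\sqrt n\left(\lambda+C_\Delta\,\eta^{-3/2}\,\tau(\Xi^2)^{1/4}\right).$$

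*Proof of Theorem 2(2).* Take $\eta\le1/4$ small, and apply Proposition 2 with $\kappa=\eta^8$.

**Step 1: Making room for fresh colours.** Let $G_0$ be the graph encoded by $S$. Obtain $G_1$ from $G_0$ by deleting each colour independently with probability $\eta'=\eta/(1-\eta)$. Let $G_2\sim G(c,\eta)$ be independent of both. A colour is absent from $G=G_1\cup G_2$ with probability $\frac12(1+\eta')(1-\eta)=\frac12$. So $G$ has the law of $G(c,1/2)$.

Put $\zeta_a=-1$ if $a$ is marked for deletion, and $\zeta_a=\eta'/(1-\eta')$ otherwise. These variables are independent of each other and of $S$. They are centered, bounded by $1$, and have variance at most $2\eta$. Define
$$N_{ij}=\zeta_{c(ij)}Q_{ij},\qquad A=F+Q+N-\gamma B^H .$$
Then $A$ has zero diagonal and agrees with $F$ on the non-edges of $G_1\cup H$.

**Step 2: The cost of deletion.** Define $N^\circ$ like $N$, with $Z_{T+1}^\circ$ in place of $Z_{T+1}$. Then $N\approx N^\circ$, and the truncated version of $Q$ has row norms at most $2L$.

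Expand $\mathbb E\tau((N^\circ)^{32})$ over closed walks. A walk on which some colour occurs once contributes zero. The other imperfect walks have at most $15$ colours, and contribute $O(1/n)$ in total by (5). Lemma 4 bounds the contribution of perfect walks by $C_\Delta\eta^{16}$.

Since $x\le\eta^{1/4}+\eta^{-15/4}x^{16}$ for all real $x$, we conclude that
$$A\preceq\big(\sqrt{1-b}+\eta^{1/4}\big)I+\Xi',\qquad\|\Xi'\|_\tau\le C_\Delta\eta^4+o(1).$$

**Step 3: Correction.** Condition on $S$ and the deletions, and apply Proposition 3 to $G_1\cup H$. Jensen's inequality gives
$$\limsup_{n\to\infty}\frac{\mathbb E\vartheta(G\cup H)}{\sqrt n}\le\sqrt{1-b}+C_\Delta\eta^{1/4}. \tag{13}$$
With $b=0$ and $\eta$ small, this is the upper bound. The complement of $G\setminus H$ has the law of $G\cup H$. So the lower bound follows from (3) and Jensen's inequality. ∎

*Proof of Theorem 1.* For colourings in $\mathscr U$, each $H_{k,\delta}$ is empty for large $n$. Thus $X=\vartheta(G)/\sqrt n$ satisfies $\limsup\mathbb EX\le1$. The graphs $G$ and $\overline G$ have the same law, so (3) gives $\mathbb E[1/X]\le\mathbb EX$. Therefore
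$$(\mathbb E|X-1|)^2\le\mathbb EX\cdot\mathbb E\frac{(X-1)^2}{X}=\mathbb EX\cdot\mathbb E\Big[X+\frac1X-2\Big]\to0 .\qquad∎$$

## 5 Proof of the Universality Principle for the Iteration

Fix a diffuse matrix $Z$. For a walk $x$, write $z_t=z_{x_{t-1}x_t}$ and
$$\mathsf m(x)=\prod_ts_{c_t}z_t,\qquad \overline{\mathsf m}(x)=\prod_ts_{c_t}\bar z_t,\qquad w(x)=\mathbb E\,\overline{\mathsf m}(x).$$
The coefficients of $\overline{\mathsf m}(x)$ are non-negative and dominate those of $\mathsf m(x)$ in absolute value. By (5), $0\le w(x)\le C$ for walks of fixed length.

### 5.1 Key Intermediate Result

If $Z$ were independent of $S$, a walk on which some colour occurs once would have weight zero. Here that sign can be cancelled by a sign inside one of the $z_t$. The following lemma shows that such cancellations are negligible.

**Lemma 5.** *For fixed $k$, the sum of $w(x)$ over all closed walks of length $k$ that are not perfect is $o(n^{1+k/2})$.*

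*Proof.* There are boundedly many patterns, so fix one. Let $\mathcal I$ be the set of steps whose colour occurs once, and let $h$ be the number of other colours. Then $2h+|\mathcal I|\le k$. If $\mathcal I$ is empty, then $2h<k$, and there are only $O(n^{1+h})$ walks. Assume from now on that $\mathcal I\ne\emptyset$.

**Step 1: Assigning the single colours.** Expand each $\bar z_t$ into monomials. In a term with non-zero expectation, each colour $c_\ell$ with $\ell\in\mathcal I$ occurs in the monomial chosen from some $\bar z_{\phi(\ell)}$. Condition 2 of Definition 2 forces $\phi(\ell)\ne\ell$. By positivity and (5),
$$w(x)\le C\sum_\phi\prod_{t=1}^kq_t^{1/2},\qquad q_t=\big\|z_t^{[\{c_\ell:\ \phi(\ell)=t\}]}\big\|_2^2,$$
where $\phi$ ranges over maps $\mathcal I\to[k]$ without fixed points. Fix one such map.

**Step 2: A bound for open walks.** We claim that
$$\sum_x\prod_tq_t^{1/2}=O(n^{1+k/2}), \tag{14}$$
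even when the sum includes all walks with the given pattern that are not closed.

Regard $q_t$ as a function of the edge $x_{t-1}x_t$ and of an arbitrary tuple of colours $(a_\ell)_{\phi(\ell)=t}$. For a fixed edge, its sum over all tuples is at most $D^kK^2$. Split the tuple into $a^-$, indexed by $\ell<t$, and $a^+$, indexed by $\ell>t$. Factor $q_t$ into a marginal and a conditional weight:
$$q_t=q_t^+(a^+)\,q_t^-(a^-\mid a^+),\qquad\sum_{a^+}q_t^+\le D^kK^2,\qquad\sum_{a^-}q_t^-\le1 .$$
By Cauchy–Schwarz, the left side of (14) is at most $(\Sigma^+\Sigma^-)^{1/2}$, where $\Sigma^\pm=\sum_x\prod_tq_t^\pm$.

To bound $\Sigma^+$, choose $x_0,x_1,\dots$ in order. Immediately after choosing $x_t$, also choose the future colours $a^+$ attached to step $t$. Summing $q_t^+$ over this choice costs $O(1)$. The colour of a step is then known in advance, with two exceptions: the first occurrence of a repeated colour, and a step $\ell\in\mathcal I$ with $\phi(\ell)>\ell$. Hence
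$$\Sigma^+\le Cn^{1+h+\#\{\ell\in\mathcal I:\ \phi(\ell)>\ell\}}.$$

To bound $\Sigma^-$, choose $x_k,x_{k-1},\dots$ in order. Once $x_{t-1}$ is chosen, both the edge of step $t$ and its tuple $a^+$ are known. We can then choose $a^-$ at a cost of at most $1$. Hence
$$\Sigma^-\le Cn^{1+h+\#\{\ell\in\mathcal I:\ \phi(\ell)<\ell\}}.$$
The two exponents sum to $2+2h+|\mathcal I|\le2+k$, which proves (14).

**Step 3: The gain from closing the walk.** The steps of a closed walk can be relabelled cyclically.

Suppose first that some element of $\mathcal I$ is not in the image of $\phi$, and relabel so that it is step $k$. Then $q_k\le K^2$. Removing $k$ from the domain of $\phi$ can only increase $q_{\phi(k)}$. A closed walk is determined by its first $k-1$ steps, so (14) for length $k-1$ gives the bound $O(n^{1+(k-1)/2})$.

Otherwise $\phi$ is a permutation of $\mathcal I$. Relabel so that $k\in\mathcal I$, and put $t=\phi(k)$. Then $\phi^{-1}(t)=\{k\}$, so $q_t^+=q_t\le\iota_n$. In $\Sigma^+$, bound this factor by $\iota_n$ and do not choose $c_k$ in advance. This costs nothing, because $x_k=x_0$ is forced. The resulting bound is $O(\iota_n^{1/2}n^{1+k/2})$. ∎

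### 5.2 Proof of Theorem 3

By linearity, it suffices to treat $P(x)=x^k$ with $k\ge2$ even. The even walks in the expansion of $(S\circ Z)^k$ sum exactly to $\mathbb E'(S'\circ Z)^k$. So the difference $M=(S\circ Z)^k-\mathbb E'(S'\circ Z)^k$ has entries
$$M_{ij}=n^{-k/2}\sum_x\mathsf m(x),$$
summed over walks from $i$ to $j$ that are not even.

**Step 1: The size of an entry.** For two such walks $x,x'$, let $x*x'$ be the closed walk that follows $x$ and returns along $x'$. Then
$$\|M_{ij}\|_2^2\le n^{-k}\sum_{x,x'}w(x*x').$$
Let $e_{ij}$ be the part of the right side for which $x*x'$ is not perfect. Then $e_{ij}=e_{ji}$, and Lemma 5 gives $\sum_{i,j}e_{ij}=o(n)$.

If $x*x'$ is perfect, it has $k$ colours. Call a colour a *bridge* if it occurs once in $x$ and once in $x'$. The walk $x$ is not even but has even length, so there are at least two bridges. This is where we use that $P$ is even.

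Fix the pattern and one bridge. Reveal both $x$ and $x'$ from their two known ends, stopping on either side of that bridge. This determines all vertices using only $k-1$ colours. So there are $O(n^{k-1})$ such pairs, and
$$\|M_{ij}\|_2^2\le C/n+e_{ij}. \tag{15}$$

**Step 2: Influences.** For a colour $a$,
$$\|M_{ij}^{[a]}\|_2^2\le n^{-k}\sum_{x,x'}\mathbb E\big[\overline{\mathsf m}(x)^{[a]}\,\overline{\mathsf m}(x')\big].$$
Each summand is at most $w(x*x')$, so imperfect pairs contribute at most $e_{ij}$.

For perfect pairs in which $a$ is a bridge, repeat the count of Step 1, stopping at a different bridge. Since $a$ is known, there are $O(n^{k-2})$ such pairs.

For the remaining perfect pairs, $a$ occurs an even number of times on $x$. A monomial of $\overline{\mathsf m}(x)$ that contains $a$ must then receive it from some $\bar z_t$. By (5), the summand is $O(\iota_n^{1/2})$. Altogether,
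$$\|M_{ij}^{[a]}\|_2^2\le C\big(n^{-1}+\iota_n^{1/2}\big)/n+e_{ij}. \tag{16}$$

**Step 3: Construction of $R$.** Choose $\delta_n\in(0,1]$ tending to zero with $\sum_{i,j}e_{ij}=o(\delta_nn)$. Set
$$R_{ij}=\begin{cases}M_{ij}-M_{ij}^{[c(ij)]}&\text{if } i\ne j\text{ and } e_{ij}\le\delta_n/n,\\0&\text{otherwise.}\end{cases}$$
By (15) and (16), $R$ is diffuse, with bounds that depend only on $k,\Delta,D,K$.

Only $o(n^2)$ pairs fall in the second case. By (15), they contribute $o(n)$ to $\mathbb E\|M-R\|_F^2$. By (16), the other pairs also contribute $o(n)$. Thus $M\approx R$. Every step of the construction respects the common symmetries of $c$ and $Z$. ∎

## 6 Discussion and Future Work

The law $\vartheta\sim\sqrt n$ requires neither independent edges nor a group structure. It holds as soon as even walks do not single out any pair of distinct vertices. Our proof gives no rate of convergence, and it leaves three further questions open.

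**Non-abelian exceptions.** A sequence of groups with $\psi$ bounded away from zero has commuting probability bounded away from zero. We do not know whether the law fails for every such sequence, as it does in the abelian case.

**Other densities.** Symmetry of the signs makes every even function divergence-free. For a general colouring at $p\ne1/2$, we obtain only the order of magnitude.

**Fully deterministic graphs.** The same law is conjectured for the circulant graph induced on the neighbourhood of a vertex in a Paley graph; see [1, 16]. Both Theorem 3 and the correction step use random signs, so our results do not address that conjecture.

## References

1. A. S. Bandeira, J. Błasiok, D. Dmitriev, U. Faure, A. Kireeva, D. Kunisky. The Lovász number of random circulant graphs. arXiv:2502.16227, 2025.
2. A. S. Bandeira, D. Dmitriev, K. Lucca, P. Nizić-Nikolac, A. Rödder. Randomstrasse101: Open problems of 2025. arXiv:2603.29571, 2026.
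3. W. Bryc, A. Dembo, T. Jiang. Spectral measure of large random Hankel, Markov and Toeplitz matrices. *Ann. Probab.* 34, 2006.
4. A. Buchholz. Operator Khintchine inequality in non-commutative probability. *Math. Ann.* 319, 2001.
5. L. H. Y. Chen, L. Goldstein, Q.-M. Shao. *Normal Approximation by Stein's Method*. Springer, 2011.
6. X. Chen, H. Hu, Y. Hu, W. Wang, L. Yang. Sharp asymptotics for the Lovász number of random circulant graphs. arXiv:2610.22971, 2026.
7. D. Christofides, K. Markström. Random Latin square graphs. *Random Structures Algorithms* 41, 2012.
8. A. Coja-Oghlan. The Lovász number of random graphs. *Combin. Probab. Comput.* 14, 2005.
9. D. Conlon, J. Fox, H. T. Pham, L. Yepremyan. On the clique number of random Cayley graphs and related topics. Preprint, 2024.
10. R. Dudeja, S. Sen, Y. M. Lu. Spectral universality of regularized linear regression with nearly deterministic sensing matrices. arXiv:2208.02753, 2022.
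11. U. Feige, V. Grinberg. Upper bounds on the theta function of random graphs. Preprint, 2025.
12. N. Gorini, C. Jones, D. Kunisky, L. Pesenti. Universality of first-order methods on random and deterministic matrices. arXiv:2604.11729, 2026.
13. D. Gross. Recovering low-rank matrices from few coefficients in any basis. *IEEE Trans. Inform. Theory* 57, 2011.
14. F. Juhász. The asymptotic behaviour of Lovász' ϑ function for random graphs. *Combinatorica* 2, 1982.
15. D. E. Knuth. The sandwich theorem. *Electron. J. Combin.* 1, 1994.
16. D. Kunisky. Spectral pseudorandomness and the road to improved clique number bounds for Paley graphs. *Exp. Math.*, 2024.
17. L. Lovász. On the Shannon capacity of a graph. *IEEE Trans. Inform. Theory* 25, 1979.
18. D. S. Lubinsky. A survey of weighted polynomial approximation with exponential weights. *Surv. Approx. Theory* 3, 2007.
19. R. C. Lyndon, P. E. Schupp. *Combinatorial Group Theory*. Springer, 1977.
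20. J. Ma, L. Ping. Orthogonal AMP. *IEEE Access* 5, 2017.
21. R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
22. A. Potechin, J. Xu. Sharp Lovász-theta bounds on random graphs. arXiv:2609.30064, 2026.
23. S. Rangan, P. Schniter, A. K. Fletcher. Vector approximate message passing. *IEEE Trans. Inform. Theory* 65, 2019.
24. J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12, 2012.
25. T. Wang, X. Zhong, Z. Fan. Universality of approximate message passing algorithms and tensor networks. arXiv:2206.13037, 2022.

## Appendix A: Correction with Fresh Colours

If $\sum_j\eta_j\le\eta$, independent graphs $G(c,\eta_j)$ can be realized as subgraphs of $G(c,\eta)$. We use this coupling throughout.

**Lemma 6.** *Let $\Xi$ be a fixed symmetric matrix indexed by $V\subseteq[n]$, and let $\delta>0$ and $\eta\in(0,1)$. There are a random set $U\subseteq V$ and a random symmetric matrix $X$, supported on the edges of $G(c,\eta)$, such that*
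$$(\Xi+X)[U]\preceq\delta I,\qquad\mathbb E|V\setminus U|\le\frac{C_0\,\|\Xi\|_F^2}{\eta^3\delta^2},$$
*where $C_0$ depends only on $\Delta$.*

*Proof.* For $j\ge0$ put
$$\eta_j=2^{-j-1}\eta,\qquad\delta_j=2^{-j-3}\delta,\qquad\rho_j^2=\frac{\eta_j^3\delta_j^2}{192\Delta^2}.$$
Start from $V_0=V$ and $\Xi_0=\Xi$. At stage $j$, let $V_{j+1}$ consist of the $i\in V_j$ with $r_i(\Xi_j)\le\rho_j$. Let $M$ be the off-diagonal part of $\Xi_j[V_{j+1}]$. Draw a fresh graph $G(c,\eta_j)$. Let $X_j$ equal $-M/\eta_j$ on its edges and zero elsewhere, and put
$$N=M+X_j,\qquad\Xi_{j+1}=N^2/\delta_j .$$
The diagonal entries of $\Xi_j[V_{j+1}]$ are at most $\rho_j\le\delta_j$. Also $x\le\delta_j+x^2/\delta_j$ for all real $x$. Hence
$$\Xi_j[V_{j+1}]+X_j\preceq2\delta_jI+\Xi_{j+1}. \tag{17}$$

Given the past, $N$ is obtained by multiplying each colour class of $M$ by an independent centered variable. This variable has second moment at most $\eta_j^{-1}$ and fourth moment at most $\eta_j^{-3}$. Only even walks contribute to the conditional expectation of $\operatorname{Tr}N^4$. Applying Lemma 4 to the three pairings gives
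$$\mathbb E\|\Xi_{j+1}\|_F^2\le\frac{3\Delta^2\rho_j^2}{\eta_j^3\delta_j^2}\,\mathbb E\|\Xi_j\|_F^2=\frac1{64}\,\mathbb E\|\Xi_j\|_F^2 .$$

Almost surely, there is therefore a first index $J$ with $\|\Xi_J\|_F\le\delta/2$. Take $U=V_J$ and $X=\sum_{j<J}X_j$, extending matrices by zero. Restricting (17) to $U$ and summing gives $(\Xi+X)[U]\preceq\delta I$. Finally,
$$\mathbb E|V\setminus U|\le\sum_j64^{-j}\|\Xi\|_F^2/\rho_j^2 ,$$
and the claimed bound follows from $\rho_j^2=32^{-j}\rho_0^2$. ∎

*Proof of Theorem 2(1).* We show that every fixed $V\subseteq[n]$ satisfies
$$\mathbb E\vartheta(G(c,p)[V])\le C_\Delta\,p^{-3/2}\sqrt{|V|}. \tag{18}$$
Put $V_0=V$ and $p_j=2^{-j-1}p$. While $V_j$ is non-empty, apply Lemma 6 to the all-ones matrix on $V_j$, with fresh colours of density $p_j$ and with $\delta^2=32C_0|V_j|/p_j^3$.

By (1), the resulting set $U_j$ satisfies $\vartheta(G(c,p)[U_j])\le\delta$. The remainder $V_{j+1}=V_j\setminus U_j$ satisfies $\mathbb E|V_{j+1}|\le\mathbb E|V_j|/32$, so the process ends almost surely. By (3) and Jensen's inequality,
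$$\mathbb E\vartheta(G(c,p)[V])\le\sum_j\big(32C_0\,p_j^{-3}\,32^{-j}|V|\big)^{1/2}.$$
This is a convergent geometric series, and (18) follows. The lower bound follows from $\mathbb E\vartheta(G)\ge n/\mathbb E\vartheta(\overline G)$. ∎

*Proof of Proposition 3.* We may assume $\Xi\ne0$. Apply Lemma 6 with $V=[n]$ and density $\eta/2$. The matrix $I+\sqrt n(A+X)[U]$ is feasible in (1) for the graph induced on $U$. Its largest eigenvalue is at most $1+\sqrt n(\lambda+\delta)$.

On $U^c$, apply (18) to an independent graph $G(c,\eta/2)$. By (3) and Jensen's inequality,
$$\mathbb E\vartheta(G_1\cup G(c,\eta))\le1+\sqrt n\left(\lambda+\delta+C_\Delta\,\eta^{-3}\,\tau(\Xi^2)^{1/2}/\delta\right).$$
Take $\delta=\eta^{-3/2}\tau(\Xi^2)^{1/4}$. ∎

## Appendix B: Proof of Corollary 1(2)

Sufficiency is part (1). For necessity, pass to a subsequence along which $|2\Gamma|=m\ge2$ is constant. Here $\Delta=2$ and $L=8$.

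Let $H^*$ be the Cayley graph with connection set $2\Gamma\setminus\{0\}$. The endpoints of an even walk differ by an element of $2\Gamma$, so every $H_{k,\delta}$ is contained in $H^*$. We will show that (11) holds with $b=1/(10^4m)$ for all small $\kappa$. Error terms below tend to zero in probability.

By Theorem 3, the iterates are translation invariant. Write $Z(g)$ for the entries of $Z_T$ at difference $g$. All rows have the same norm $r$, so $Z_T^\circ=Z_T$ with probability tending to $1$. We work on this event.

**Step 1: Mass outside the involutions.** Let $\Gamma_0=\{g:2g=0\}$, a subgroup of index $m$. Apply Proposition 1(c) to $R_{T-1}$ and the indicator $v$ of $\Gamma\setminus\Gamma_0$. The $n/m$ coordinates of $R_{T-1}v$ indexed by $\Gamma_0$ are equal, so each is $o(\sqrt n)$. Since $Z_T=F+\gamma R_{T-1}$,
$$\sum_{g\notin\Gamma_0}Z(g)=(1-1/m+o(1))\sqrt n .$$
By Cauchy–Schwarz, $u=\sum_{g\notin\Gamma_0}Z(g)^2\ge\frac12-o(1)$.

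**Step 2: The eigenvalues of $\mathbb E'P(Y^\circ)$.** Given $Z_T$, the eigenvalue of $Y^\circ$ at a character $\chi$ is a weighted sum of independent signs. Its variance is
$$\sigma_\chi^2=r^2+\sum_{g\notin\Gamma_0}Z(g)^2\chi(2g)\le2L^2,$$
so its law lies in $\mathcal N$.

The weights are at most $2\max_g|Z(g)|$ in absolute value. This is $o(1)$, because $\mathbb E\sum_gZ(g)^4=O(1/n)$ by (5). The central limit theorem in Wasserstein distance [5] gives, for any real weights $a_l$,
$$\Big|\mathbb E\big|\textstyle\sum_la_ls_l\big|-\sqrt{2/\pi}\,\|a\|\Big|\le C\max_l|a_l| .$$
Together with (6), this shows that the eigenvalue of $\mathbb E'P(Y^\circ)$ at $\chi$ is within $\kappa^2+o(1)$ of $\sqrt{2/\pi}\,\sigma_\chi$, uniformly in $\chi$.

**Step 3: The off-diagonal mass.** Let $\chi$ be uniformly random. By Parseval's identity,
$$\operatorname{Var}(\sigma_\chi^2)=\sum_{h\in2\Gamma\setminus\{0\}}\Big(\sum_{2g=h}Z(g)^2\Big)^2\ge u^2/m .$$
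Since $\sigma_\chi\le\sqrt2L$, we get $\operatorname{Var}(\sigma_\chi)\ge u^2/(8L^2m)$.

For a translation invariant symmetric matrix, the squared norm of the off-diagonal part of a row equals the variance of the eigenvalues. Hence, by (7) and Steps 1 and 2,
$$\sqrt{\beta_i}\ge\frac1{4L\sqrt{\pi m}}-\kappa^2-o(1).$$
Since $4L\sqrt\pi<57$, condition (11) holds with $b=1/(10^4m)$ whenever $\kappa^2\le1/(200\sqrt m)$.

**Step 4: Conclusion.** Letting $\eta\to0$ in (13) gives
$$\limsup_{n\to\infty}\frac{\mathbb E\vartheta(G\cup H^*)}{\sqrt n}\le\sqrt{1-b}<1 .$$
The event $H^*\subseteq G$ has probability at least $2^{-m}$. Conditionally on it, $G$ has the law of $G\cup H^*$. Therefore $\vartheta(G)/\sqrt n$ does not converge to $1$ in probability. ∎
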